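\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spann}{span}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\st}{\, | \,}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\GMAS}{(\mathscr{S},\mathscr{C},\tilde{\mathscr{C}},\mathscr{R},k)}

\title{Generalized mass action systems:\\
Complex balancing equilibria by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Generalized mass action systems describe reaction networks with power-law rates.
Suppose that such a system has a complex balancing equilibrium
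and that its stoichiometric and kinetic-order subspaces have the same sign vectors.
By a theorem of M\"uller and Regensburger,
each stoichiometric compatibility class then contains precisely one complex balancing equilibrium,
provided the network is conservative.
The proofs in the literature rest on the Brouwer degree, on Hadamard's global inversion theorem,
or on differential topology.
We give a short proof that uses none of these, nor Birch's theorem, and that does not need conservation.
One linear inequality shows that the equilibrium is unique and that a least squares problem has a solution.
One directional derivative shows that this solution is an equilibrium.
\end{abstract}

\noindent
{\small
{\bf Key words.}
chemical reaction network theory, generalized mass action kinetics, complex balancing,
Birch's theorem, sign vectors

\smallskip \noindent
{\bf AMS subject classifications.} 92C42, 37C25, 52C40
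}


\section{Introduction}

Complex balancing has been a central notion of Chemical Reaction Network Theory
since the papers of Horn, Jackson, and Feinberg \cite{HJ72,H72,F72}.
Under mass action kinetics, a single complex balancing equilibrium
forces every stoichiometric compatibility class to contain exactly one.
The geometric fact behind this is known in statistics as Birch's theorem \cite{B63},
and it is usually proved by minimizing a strictly convex function.

If the exponents in the rate functions are allowed to differ from the stoichiometric coefficients,
two subspaces enter the problem.
The compatibility classes are parallel to the stoichiometric subspace $S$,
while the equilibria are described by the kinetic-order subspace $\tilde S$,
and the classical convexity argument no longer applies.
M\"uller and Regensburger \cite[Theorem~3.10]{MR12} showed that the conclusion survives
if $S$ and $\tilde S$ have the same sign vectors and $S^\bot$ contains a positive vector.
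Their proof starts from Birch's theorem, extends a map continuously to the faces of a polyhedral cone,
and computes its Brouwer degree by a homotopy to a piecewise linear homeomorphism.

Two further proofs have been given, and both dispense with the positive vector in $S^\bot$.
M\"uller, Hofbauer, and Regensburger \cite{MHR19} obtain the theorem
from a characterization of bijective families of exponential maps.
They combine Hadamard's global inversion theorem with an analysis of properness along rays.
Craciun, M\"uller, Pantea, and Yu \cite{CMPY19} use differential topology.
Both papers also cover a weaker hypothesis, the closure condition on sign vectors.

In this work, we prove the theorem (Theorem~\ref{main} below) by elementary calculus.
Among the positive points $c$ of a compatibility class,
we choose one for which $\ln(c)$ is closest to the logarithms of the equilibria.
Since every sign vector of $S$ occurs in $\tilde S$, a closest point exists and there is at most one equilibrium.
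Since every sign vector of $\tilde S$ occurs in $S$, the distance at the closest point is zero.
Beyond linear algebra, we only use that a continuous function on a compact set attains its minimum
and that the derivative vanishes at an interior minimum.

The statements proved here are known, and the individual ingredients have precedents.
The inequality in Lemma~\ref{angle} is a form of the uniform bound on scaled projections
due to Stewart \cite{S89} and Todd \cite{T90}.
Solving an equation by minimizing its squared residual is a standard device,
used for instance in a textbook proof of the inverse function theorem \cite[Theorem~2-11]{Sp65}.
Logarithmic or monomial maps on a polyhedron, like the map $G$ below,
are studied in \cite{BDG20} with degree theory and in \cite{DM24} with Hadamard's theorem.
Our contribution is the proof obtained by putting these ingredients together.

\subsection*{Organization of the work}

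Section~\ref{sec:crn} fixes the terminology and derives the description of the equilibria that we need.
Section~\ref{sec:cbe} contains the proof of the theorem,
and Section~\ref{sec:exa} illustrates the hypotheses.
The Appendix, which is not needed for the theorem,
adapts the proof to the closure condition and treats analytic dependence on the class.

\subsection*{Notation}

The sets $\RR^n_>$ and $\RR^n_\ge$ are the open and the closed positive orthant,
and $c>0$ stands for $c \in \RR^n_>$.
We use the Euclidean scalar product $\langle \cdot , \cdot \rangle$ and norm $\norm{\cdot}$.
The operations $\e^x$, $\ln(c)$, $c \circ x$ (product), and $x/c$ act on each component separately,
and $c^y = \prod_i c_i^{y_i}$.
The sign vector $\sigma(x) \in \{-,0,+\}^n$ lists the signs of the components of $x \in \RR^n$.
For a subspace $S$, we put $\sigma(S) = \{ \sigma(x) \st x \in S \}$.


\section{Chemical reaction networks} \label{sec:crn}

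Our terminology is that of \cite{MR12}.

\begin{definition}
A \emph{generalized mass action system} $\GMAS$ is given by
a set $\mathscr{S} = \{1,\ldots,n\}$ of species,
a finite set $\mathscr{C} \subset \RR^n_\ge$ of complexes,
a family $\tilde{\mathscr{C}} = (\tilde y)_{y \in \mathscr{C}}$ of kinetic complexes in $\RR^n_\ge$,
a set $\mathscr{R}$ of reactions $y \to y'$ between distinct complexes,
and a rate constant $k_{y \to y'} > 0$ for each reaction.
The concentrations obey
\[
\frac{dc}{dt} = \sum_{y \to y' \in \mathscr{R}} k_{y \to y'} \, c^{\tilde y} \, (y'-y) \, .
\]
\end{definition}

In \cite{MR12}, it is also required that every complex takes part in a reaction
and that the kinetic complexes are distinct. Neither condition matters here.

\begin{definition}
The \emph{stoichiometric subspace} and the \emph{kinetic-order subspace} are
\[
S = \spann \{ y'-y \st y \to y' \in \mathscr{R} \}
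\quad \text{and} \quad
\tilde S = \spann \{ \tilde y' - \tilde y \st y \to y' \in \mathscr{R} \} \, .
\]
The \emph{stoichiometric compatibility classes} are the sets $(c'+S) \cap \RR^n_\ge$ with $c'>0$.
A vector $c>0$ is a \emph{complex balancing equilibrium} if inflow equals outflow at each complex,
\begin{equation} \label{cb}
\sum_{y' :\, y' \to y} k_{y' \to y} \, c^{\tilde y'}
= \sum_{y' :\, y \to y'} k_{y \to y'} \, c^{\tilde y}
\qquad \text{for all } y \in \mathscr{C} \, .
\end{equation}
We write $\tilde Z$ for the set of these equilibria.
\end{definition}

\subsection*{Results}

We need one fact about networks.
It goes back to \cite{HJ72} and is stated for generalized kinetics in \cite{MR12}.
To keep the paper self-contained, we prove it by a standard identity for balanced graphs;
see \cite{RSJ13} for a similar argument.

\begin{proposition} \label{param}
If $c^* \in \tilde Z$, then $\tilde Z = \{ c>0 \st \ln(c) - \ln(c^*) \in \tilde S^\bot \}$.
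\end{proposition}

\begin{proof}
Let $c>0$ and $v = \ln(c) - \ln(c^*)$.
Put $\kappa_{y \to y'} = k_{y \to y'} (c^*)^{\tilde y} > 0$ and $z_y = \e^{\langle \tilde y , v \rangle}$.
Then $v \in \tilde S^\bot$ if and only if $z_y = z_{y'}$ for all reactions $y \to y'$.
Condition~\eqref{cb} for $c^*$ and for $c$ reads, respectively,
\begin{align}
\sum_{y' :\, y' \to y} \kappa_{y' \to y} &= \sum_{y' :\, y \to y'} \kappa_{y \to y'} \, , \label{cb1} \\
\sum_{y' :\, y' \to y} \kappa_{y' \to y} \, z_{y'} &= \sum_{y' :\, y \to y'} \kappa_{y \to y'} \, z_y \, . \label{cb2}
\end{align}
If $z_y = z_{y'}$ for all reactions, then \eqref{cb2} is \eqref{cb1} multiplied by $z_y$, and so $c \in \tilde Z$.
Conversely, let $c \in \tilde Z$.
Multiply \eqref{cb1} by $z_y^2$, subtract \eqref{cb2} multiplied by $2 z_y$, and sum over $y$.
The result is
\[
\sum_{y \to y' \in \mathscr{R}} \kappa_{y \to y'} \, (z_{y'} - z_y)^2 = 0 \, ,
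\]
and hence $z_y = z_{y'}$ for all reactions.
\end{proof}


\section{Complex balancing equilibria} \label{sec:cbe}

Up to Theorem~\ref{birch}, $S$ and $\tilde S$ may be any two subspaces of $\RR^n$,
and $c'$ and $c^*$ any two positive vectors.

\subsection{The map $G$}

Let $P$ be the orthogonal projection of $\RR^n$ onto $\tilde S$.
We consider the set $X = (c'+S) \cap \RR^n_>$ and the map
\[
G \colon X \to \tilde S \, , \qquad G(c) = P \big( \ln(c) - \ln(c^*) \big) \, .
\]
In the setting of Proposition~\ref{param},
the zeros of $G$ are the complex balancing equilibria in the class of $c'$.

The following lemma says that a vector with the signs of an element of $\tilde S$
cannot be nearly orthogonal to $\tilde S$.

\begin{lemma} \label{angle}
There is a constant $M$, depending only on $\tilde S$, such that
\[
\norm{x} \le M \norm{Px}
\qquad \text{for all } x \in \RR^n \text{ with } \sigma(x) \in \sigma(\tilde S) \, .
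\]
\end{lemma}

\begin{proof}
For each of the finitely many $\tau \in \sigma(\tilde S)$, pick $w^\tau \in \tilde S$ with sign vector $\tau$,
scaled so that its nonzero components have absolute value at least one.
Let $M = \max_\tau \norm{w^\tau}$.
If $\sigma(x) = \tau$, then $|x_i| \le w^\tau_i x_i$ for all $i$, and therefore
\[
\norm{x} \le \sum_{i=1}^n |x_i| \le \langle w^\tau , x \rangle = \langle w^\tau , Px \rangle \le M \norm{Px} \, .
\qedhere
\]
\end{proof}

\subsection{Injectivity of $G$}

\begin{proposition} \label{inj}
If $\sigma(S) \subseteq \sigma(\tilde S)$, then
\begin{equation} \label{key}
\norm{\ln(c^1) - \ln(c^2)} \le M \norm{G(c^1) - G(c^2)}
\qquad \text{for all } c^1, c^2 \in X \, .
\end{equation}
In particular, $G$ is injective.
\end{proposition}

\begin{proof}
The logarithm is strictly increasing, so $x = \ln(c^1) - \ln(c^2)$ has the same sign vector as $c^1 - c^2 \in S$.
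Lemma~\ref{angle} applies to $x$, and $Px = G(c^1) - G(c^2)$.
\end{proof}

\subsection{Existence of a zero of $G$}

\begin{proposition} \label{zero}
If $\sigma(S) = \sigma(\tilde S)$, then $G$ has a zero.
\end{proposition}

\begin{proof}
First, $\norm{G}$ attains its minimum on $X$.
Indeed, put $r = 2M \norm{G(c')}$.
By \eqref{key}, every $c \in X$ with $\norm{G(c)} \le \norm{G(c')}$ satisfies $\norm{\ln(c) - \ln(c')} \le r$
and thus belongs to
\[
K = \{ c \in c'+S \st \e^{-r} c'_i \le c_i \le \e^{r} c'_i \text{ for all } i \} \, .
\]
This is a compact subset of $X$ containing $c'$.
A minimizer $c$ of $\norm{G}$ on $K$ is therefore a minimizer on $X$.

Second, let $p = G(c) \in \tilde S$, and choose $u \in S$ with $\sigma(u) = \sigma(p)$.
As $c + tu \in X$ for small $|t|$, minimality gives
\begin{equation} \label{deriv}
0 = \frac{d}{dt} \Big|_{t=0} \, \frac12 \norm{G(c+tu)}^2
= \langle p , P(u/c) \rangle
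= \langle p , u/c \rangle
= \sum_{i=1}^n \frac{p_i u_i}{c_i} \, .
\end{equation}
The $i$th term of the sum is zero if $p_i = 0$ and positive otherwise. Hence $p=0$.
\end{proof}

\subsection{Main results}

The two propositions give the generalization of Birch's theorem.

\begin{theorem} \label{birch}
Let $S$ and $\tilde S$ be subspaces of $\RR^n$ with $\sigma(S) = \sigma(\tilde S)$.
For all $c',c^*>0$, there is exactly one $c>0$ such that
\[
c - c' \in S
\quad \text{and} \quad
\ln(c) - \ln(c^*) \in \tilde S^\bot \, .
\]
\end{theorem}

\begin{proof}
The conditions on $c$ say that $c \in X$ and $G(c) = 0$.
Such a point exists by Proposition~\ref{zero} and is unique by Proposition~\ref{inj}.
\end{proof}

For networks, we obtain \cite[Theorem~3.10]{MR12},
without its additional hypothesis $(+,\ldots,+)^T \in \sigma(S^\bot)$.

\begin{theorem} \label{main}
Suppose that the generalized mass action system $\GMAS$ has a complex balancing equilibrium
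and satisfies $\sigma(S) = \sigma(\tilde S)$.
Then each stoichiometric compatibility class contains exactly one complex balancing equilibrium.
\end{theorem}

\begin{proof}
Fix $c^* \in \tilde Z$ and $c'>0$.
By Proposition~\ref{param}, the points of $\tilde Z$ in the class of $c'$
are the vectors $c>0$ that satisfy the two conditions in Theorem~\ref{birch}.
\end{proof}


\section{Examples} \label{sec:exa}

In the diagrams below, each kinetic complex is written in parentheses after its complex.
All rate constants are set to one, so that $c^* = (1,1)^T$ is a complex balancing equilibrium.

Our first example is the open network
\[
0 \; (0) \;\rightleftharpoons\; A + B \; (aA + bB)
\]
with $a,b>0$.
Here $S = \spann\{(1,1)^T\}$ and $\tilde S = \spann\{(a,b)^T\}$ have the same sign vectors.
The classes are half-lines, and $S^\bot$ contains no positive vector.
By Theorem~\ref{main}, each class meets the curve $[A]^a [B]^b = 1$ in a single point $\hat c$.
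The proof of Lemma~\ref{angle} provides $M = \sqrt{a^2+b^2} / \min(a,b)$,
and \eqref{key} turns into the error bound
\[
\norm{\ln(c) - \ln(\hat c)} \le \frac{ \big| \, a \ln [A] + b \ln [B] \, \big| }{\min(a,b)}
\]
for all positive $c = ([A],[B])^T$ in the class of $\hat c$.

Next, we show that neither inclusion between $\sigma(S)$ and $\sigma(\tilde S)$ suffices on its own.
For the network
\[
2A \; (2A) \;\rightleftharpoons\; A + B \; (A+B) \;\rightleftharpoons\; 2B \; (B) \, ,
\]
we have $S = \spann\{(-1,1)^T\}$ and $\tilde S = \RR^2$, and hence $\sigma(S) \subsetneq \sigma(\tilde S)$.
The function $\norm{G}$ has a minimizer in every class.
But $\tilde Z = \{c^*\}$, so the minimum is zero only in the class $[A]+[B]=2$.
If complexes and kinetic complexes are exchanged,
then $S = \RR^2$ and $\tilde S = \spann\{(-1,1)^T\}$, and the inclusion is reversed.
Now there is only one class, and it contains the whole ray of equilibria $[A]=[B]>0$.


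\section{Conclusion}

When $\sigma(S) = \sigma(\tilde S)$, the complex balancing equilibrium in a given class
can be found by minimization, just as in the classical theory.
The function $\norm{G}^2$ need not be convex.
The two inclusions between the sets of sign vectors make up for this:
one makes the sublevel sets compact, and the other rules out critical points at which $G$ is not zero.

Some results on existence lie outside the scope of this argument,
since they allow \eqref{key} to fail.
We do not reprove the surjectivity criterion in terms of face lattices \cite[Theorem~3.8]{MR12}
or the full characterization of bijectivity in \cite{MHR19}.
It would be interesting to know whether the latter has an equally direct proof.


\appendix

\section{The closure condition and analyticity}

Let $\overline{\sigma(\tilde S)}$ be the set of sign vectors that arise from elements of $\sigma(\tilde S)$
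by setting any number of components to zero.
The closure condition of \cite{CMPY19,MHR19} is
\begin{equation} \label{cc}
\sigma(S) \subseteq \overline{\sigma(\tilde S)}
\quad \text{and} \quad
\dim S = \dim \tilde S \, .
\end{equation}
It holds if $\sigma(S) = \sigma(\tilde S)$.
Indeed, $P$ is then injective on $S$ by Lemma~\ref{angle}, so $\dim S \le \dim \tilde S$,
and the reverse inequality follows by symmetry.

\begin{proposition} \label{closure}
Theorems~\ref{birch} and~\ref{main} remain true if the hypothesis $\sigma(S) = \sigma(\tilde S)$ is replaced by \eqref{cc}.
\end{proposition}

\begin{proof}
The inequalities $|x_i| \le w^\tau_i x_i$ in the proof of Lemma~\ref{angle}
persist when components of $x$ are set to zero.
So the lemma holds whenever $\sigma(x) \in \overline{\sigma(\tilde S)}$,
and \eqref{key} and the existence of a minimizer of $\norm{G}$ follow as before.
Moreover, $\sigma(u/c) = \sigma(u)$ for every $c>0$, so the lemma shows that the linear map
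\begin{equation} \label{lin}
S \to \tilde S \, , \qquad u \mapsto P(u/c)
\end{equation}
is injective. It is onto because the dimensions agree.
At a minimizer $c$, choose $u \in S$ with $P(u/c) = p = G(c)$.
Then the first two equalities in \eqref{deriv} give $\norm{p}^2 = 0$.
\end{proof}

Finally, we turn to the exponential map of \cite{MR12}.
Let the columns of $V, \tilde V \in \RR^{n \times d}$ be bases of $S^\bot$ and $\tilde S^\bot$,
let $c^*>0$, and put
\[
F(\lambda) = V^T \big( c^* \circ \e^{\tilde V \lambda} \big)
\quad \text{and} \quad
C^\circ = \{ V^T c' \st c'>0 \} \, .
\]

\begin{proposition}
If \eqref{cc} holds, then $F \colon \RR^d \to C^\circ$ is bijective,
and both $F$ and its inverse are real analytic.
\end{proposition}

\begin{proof}
Since $\ker(V^T) = S$, the equation $F(\lambda) = V^T c'$ means that $c = c^* \circ \e^{\tilde V \lambda}$ lies in $c'+S$.
As $\tilde V$ maps $\RR^d$ bijectively onto $\tilde S^\bot$,
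Proposition~\ref{closure} shows that there is exactly one solution $\lambda$.
The derivative of $F$ at $\lambda$ is $\mu \mapsto V^T (c \circ \tilde V \mu)$.
If $\mu$ is in its kernel, then $u = c \circ \tilde V \mu$ lies in $S$ and $P(u/c) = P \tilde V \mu = 0$.
By the injectivity of \eqref{lin}, $u = 0$ and thus $\mu = 0$.
The inverse function theorem for real analytic maps completes the proof.
\end{proof}

This contains \cite[Proposition~3.9]{MR12},
whose hypothesis $\sigma(S^\bot) = \sigma(\tilde S^\bot)$ is equivalent to $\sigma(S) = \sigma(\tilde S)$
because the sign vectors of a subspace determine those of its orthogonal complement \cite[Proposition~6.8]{Z95}.


\end{document}
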